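\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\abs}[1]{\lvert#1\rvert}

\def\itlog{\operatorname{itlog}}
\def\re{\operatorname{Re}}
\def\wt{\operatorname{wt}}

\begin{document}
\title[Iterative Logarithms and the Schwarzian]{Iterative Logarithms and the Schwarzian Derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Aschenbrenner and Bergweiler proved that the iterative logarithm of a non-linear entire function satisfies no algebraic differential equation with entire coefficients. We give a short proof in which the only result taken from complex dynamics is the existence of a Fatou coordinate. The proof only requires the coefficients to be holomorphic near the origin, so it also answers a question of these authors.
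\end{abstract}

\maketitle

\section{Introduction and Main Results}

\noindent
Since the work of Leau and Fatou it has been known that a holomorphic function
\begin{equation}\label{f}
f(z)=z+f_pz^p+f_{p+1}z^{p+1}+\cdots\qquad(p\geq 2,\ f_p\neq 0)
\end{equation}
is conjugate to a translation on certain domains, called petals, which have $0$ on their boundary. The formal counterpart of such a conjugacy is the \emph{iterative logarithm} $\itlog(f)$; see \'Ecalle~\cite{Ecalle}. This is the unique formal power series $\phi=f_pz^p+\cdots$ which solves \emph{Julia's equation}
\begin{equation}\label{julia}
\phi\circ f=f'\,\phi.
\end{equation}
If $f$ is entire, then $\itlog(f)$ diverges, by work of Erd\H{o}s and Jabotinsky~\cite{EJ}, Baker~\cite{Baker} and Szekeres~\cite{Szekeres}.

A series is \emph{differentially algebraic} over a ring of series if it and its derivatives satisfy a non-trivial polynomial relation with coefficients in that ring, and \emph{differentially transcendental} over the ring otherwise. Aschenbrenner and Bergweiler~\cite[Theorem~1]{AB} showed that for every entire $f$ of the form~\eqref{f}, the series $\itlog(f)$ is differentially transcendental over the ring of entire functions. Under a hypothesis on the singular values of $f$ they replaced this ring by the larger ring $\C\{z\}$ of convergent power series \cite[Theorem~2]{AB}, and they asked whether this can be done for all transcendental entire~$f$. The following statement contains both theorems and answers the question.

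\begin{theorem}\label{main}
If $f$ is an entire function of the form~\eqref{f}, then $\itlog(f)$ is differentially transcendental over $\C\{z\}$, and hence over the ring of entire functions.
\end{theorem}

Our main purpose is to give a simple proof. The argument in~\cite{AB} starts from the divergence of $\itlog(f)$ and passes to the Poincar\'e function at a repelling periodic point. It then applies a theorem of Steinmetz~\cite{Steinmetz} from Nevanlinna theory, and concludes with the theorems of Ritt~\cite{Ritt} and Bergweiler~\cite{Bergweiler} on differentially algebraic Poincar\'e functions. For rational $f$ and rational coefficients, Di Vizio, Fernandes and Mishna~\cite{DFM} derive the corresponding statement from Borel summability and a theorem of Becker and Bergweiler~\cite{BB}, which again rests on Ritt's work. None of these results is used here. Beyond basic algebra and function theory, we need only the two textbook theorems recalled in \S\ref{classical}.

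Let $Sg=(g''/g')'-\frac12(g''/g')^2$ denote the Schwarzian derivative of $g$, and consider the equation
\begin{equation}\label{C}
(R\circ f)\,(f')^2+Sf=R.
\end{equation}
Theorem~\ref{main} is an immediate consequence of the next two theorems.

\begin{theorem}\label{alg}
Let $f\in\C\{z\}$ be of the form~\eqref{f}. If $\itlog(f)$ is differentially algebraic over $\C\{z\}$, then \eqref{C} has a solution $R$ which is meromorphic near~$0$.
\end{theorem}

\begin{theorem}\label{ana}
If $f$ is an entire function of the form~\eqref{f}, then \eqref{C} has no solution $R$ which is meromorphic near~$0$.
\end{theorem}

Reductions of the kind given by Theorem~\ref{alg} are not new. Ritt~\cite{Ritt} reduced the equations of Poincar\'e functions to three types, the last of them a Schwarzian equation. Galois-theoretic proofs of his theorem are due to Casale~\cite{CasaleRat} and to Di Vizio and Fernandes~\cite{DF}. Closest to the present paper is the local theory of Casale~\cite{CasaleLoc}, which builds on notes of Malgrange and is summarized in~\cite[Section~1]{CasaleFol}. Equations \eqref{C}, \eqref{A}, \eqref{B} and \eqref{linear} all appear there, in the classification of Lie $\mathcal D$-groupoids over a disk. Moreover, the germs~\eqref{f} for which \eqref{C} has a meromorphic solution are characterized there by their \'Ecalle--Voronin invariants. We do not rely on this theory. What we contribute is a direct proof of Theorem~\ref{alg} and the continuation argument which gives Theorem~\ref{ana}.

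To prove Theorem~\ref{alg} we construct a formal solution of \eqref{C} from $\itlog(f)$, and compare a minimal differential equation for it with the transform of this equation under~$f$. This device goes back to the work of H\"older~\cite{Hoelder} and Ostrowski~\cite{Ostrowski} on the gamma function, and is also used in \cite{AB,Ritt}. The advantage of applying it to \eqref{C} rather than to \eqref{julia} is that a single coefficient yields the result.

To prove Theorem~\ref{ana} we use $R$ to continue a Fatou coordinate once around a small circle centered at~$0$. The iterates of $f$ then tend to $0$ on this circle, although they all have derivative $1$ at its center.

\subsection*{Conventions and notations}
We write $f^n$ for the $n$th iterate of $f$, and $\eta=f''/f'$, so that $Sf=\eta'-\frac12\eta^2$. The field $K$ of meromorphic germs at $0$ is the fraction field of $\C\{z\}$. We regard it as a subfield of the field $\C((z))$ of formal Laurent series. Both fields are closed under differentiation and under $y\mapsto y\circ f$.

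\section{Preliminaries}

\noindent
Here we fix an ordering of monomials, relate three functional equations to one another, and state the two classical results that we need.

\subsection{Differential polynomials}\label{dp}
For $P\in K[Y_0,Y_1,\dots]$ and $y\in\C((z))$, let $P(y)$ be the result of substituting $y^{(j)}$ for $Y_j$, for all~$j$. We write $P\mapsto P'$ for the derivation which extends that of $K$ and satisfies $Y_j'=Y_{j+1}$. Recall that $y$ is differentially algebraic over $K$ if and only if $K(y,y',\dots)$ has finite transcendence degree over~$K$. In that case every element of this field is differentially algebraic over~$K$.

Of two distinct monomials in $Y_0,Y_1,\dots$, the larger is by definition the one with the larger exponent at the last variable where they differ. Thus
\[
1<Y_0<Y_0^2<\cdots<Y_1<Y_0Y_1<\cdots<Y_1^2<\cdots<Y_2<\cdots.
\]
This is a well-ordering compatible with multiplication. We define the \emph{weight} of a monomial by $\wt\big(\prod_j Y_j^{i_j}\big)=\sum_j(j+2)i_j$.

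\subsection{Three functional equations}\label{three}
Suppose that $a\in\C((z))\setminus\{0\}$ satisfies
\begin{equation}\label{A}
a\circ f=(f')^m\,a\qquad\text{for some integer $m\geq 1$.}
\end{equation}
Taking logarithmic derivatives, we see that $u=-a'/(ma)$ satisfies
\begin{equation}\label{B}
(u\circ f)\,f'+\eta=u.
\end{equation}
Next, for any solution $u$ of \eqref{B} we have
\begin{align*}
u'&=(u'\circ f)\,(f')^2+(u\circ f)\,f''+\eta',\\
\tfrac12u^2&=\tfrac12(u\circ f)^2\,(f')^2+(u\circ f)\,f''+\tfrac12\eta^2,
\end{align*}
so $R=u'-\frac12u^2$ satisfies~\eqref{C}. In particular, a non-zero solution of \eqref{A} in $K$, or a solution of \eqref{B} in $K$, gives a solution of \eqref{C} in~$K$.

\subsection{The theorems of Leau--Fatou and Koebe}\label{classical}
Let $H=\{w\colon\re w>0\}$. For the following result see \cite[Section~10]{Milnor}. The function $\psi^{-1}$ is called a \emph{Fatou coordinate} of~$f$.

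\begin{theorem}[Leau, Fatou]\label{fatou}
Let $f\in\C\{z\}$ be of the form~\eqref{f} and let $D$ be a small punctured disk centered at~$0$. There is an injective holomorphic map $\psi\colon H\to D$ such that $\psi(w+1)=f(\psi(w))$ for $w\in H$, and $\psi(w+n)\to0$ locally uniformly in $H$ as $n\to\infty$.
\end{theorem}

Koebe's growth theorem \cite[Chapter~2]{Duren} says, after rescaling, that a function $h_n(t)=t+O(t^2)$ which is holomorphic and injective for $\abs{t}<n$ satisfies $\abs{h_n(t)}\leq\abs{t}\,(1-\abs{t}/n)^{-2}$ there. Thus $\abs{h_n(t)}\leq 2n$ for $\abs{t}=n/2$, and Cauchy's estimates for the Taylor coefficients give
\begin{equation}\label{koebe}
\abs{h_n(t)-t}\leq 16\abs{t}^2/n\qquad\text{for $\abs{t}\leq n/4$.}
\end{equation}

\section{Proof of Theorem~\ref{alg}}

\noindent
The series $\phi=\itlog(f)$ satisfies \eqref{A} with $m=1$. By \S\ref{three}, equation \eqref{C} therefore has a solution $s\in\C(\phi,\phi',\phi'')$, and by \S\ref{dp} this $s$ is differentially algebraic over~$K$. Differentiating \eqref{C} repeatedly, we obtain
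\begin{equation}\label{L}
(s^{(j)}\circ f)\,(f')^{j+2}=L_j(s),\qquad L_0=Y_0-Sf,\quad L_{j+1}=L_j'-(j+2)\eta L_j.
\end{equation}
Put $Y_{-1}=1$. By induction, $L_j$ is a polynomial of degree one over $K$ of the form
\[
L_j=Y_j-b_jY_{j-1}+(\text{terms smaller than }Y_{j-1}),
\]
where $b_0=Sf$, and $b_j=c_j\eta$ with $c_j=2+3+\dots+(j+1)>0$ for $j\geq1$. For a monomial $T$, let $T^*$ be the polynomial obtained by replacing each $Y_j$ by~$L_j$. The leading term of $T^*$ is~$T$.

Choose a non-zero polynomial $P=\sum_T a_T\,T$ over $K$ with $P(s)=0$ whose leading monomial $M$ is as small as possible, and normalize it so that $a_M=1$. Clearly $M\neq1$. We claim that
\begin{equation}\label{inv}
P=\sum_T\,(a_T\circ f)\,(f')^{\wt(M)-\wt(T)}\,T^*.
\end{equation}
Indeed, by \eqref{L} the value of the right side at $s$ is $(f')^{\wt(M)}\,(P(s)\circ f)=0$. Both sides have leading term $M$, so their difference is zero by minimality.

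Let $k$ be the least index such that $Y_k$ divides $M$, and let $r\geq1$ be its exponent. Write $M=Y_kU$ and put $M_-=Y_{k-1}U$. Then
\begin{equation}\label{second}
M^*=M-rb_kM_-+(\text{terms smaller than }M_-).
\end{equation}
To see this, expand the product $M^*$. Choosing a non-leading term from some factor $L_j$ with $j>k$ lowers the exponent of $Y_j$ for the largest such $j$, and so gives a monomial smaller than~$M_-$. The remaining terms are read off from $L_k^r=Y_k^r-rb_kY_{k-1}Y_k^{r-1}+(\text{smaller terms})$.

We now compare one coefficient in~\eqref{inv}.

\smallskip
\emph{Case 1: no monomial of $P$ lies strictly between $M_-$ and $M$.} Let $a\in K$ be the coefficient of $M_-$ in $P$, which may be zero. By \eqref{inv} and \eqref{second},
\[
a=(a\circ f)\,(f')^{\wt(M)-\wt(M_-)}-rb_k.
\]
If $k=0$, the exponent is $2$, and $-a/r$ solves~\eqref{C}. If $k\geq1$, the exponent is $1$, and $-a/(rc_k)$ solves~\eqref{B}.

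\smallskip
\emph{Case 2: the second largest monomial $T$ of $P$ satisfies $M_-<T<M$.} By \eqref{second}, $T$ does not occur in $M^*$, so \eqref{inv} gives
\[
a_T=(a_T\circ f)\,(f')^{\wt(M)-\wt(T)}.
\]
Now $Y_{k-1}U<T<Y_kU$, and $U$ involves only $Y_k,Y_{k+1},\dots$. Hence $T$ is the product of $U$ and a monomial in $Y_0,\dots,Y_{k-1}$ which is larger than~$Y_{k-1}$. It follows that $k\geq1$ and that $T$ is a proper multiple of~$M_-$. Every variable has weight at least $2$, so $\wt(T)\geq\wt(M_-)+2=\wt(M)+1$. Thus $a_T$ is a non-zero solution of~\eqref{A}.

\smallskip
By \S\ref{three}, in both cases \eqref{C} has a solution in~$K$. \qed

\section{Proof of Theorem~\ref{ana}}

\noindent
Suppose that $R\in K$ solves~\eqref{C}. Choose $D=\{z\colon 0<\abs{z}<\rho\}$ so small that $R$ is holomorphic and \eqref{C} holds in $D$, and let $\psi\colon H\to D$ be as in Theorem~\ref{fatou}.

We first show that the holomorphic function
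\[
q=(R\circ\psi)\,(\psi')^2+S\psi
\]
is constant on~$H$. The chain rule $S(f\circ\psi)=((Sf)\circ\psi)(\psi')^2+S\psi$ and \eqref{C} give $q(w+1)=q(w)$. Fix $w\in H$ and put
\[
z_n=\psi(w+n),\qquad h_n(t)=\frac{\psi(w+n+t)-z_n}{\psi'(w+n)}\quad(\abs{t}<n).
\]
By \eqref{koebe}, $h_n(t)\to t$ locally uniformly. Hence $S\psi(w+n)=Sh_n(0)\to0$ and $h_n(1)\to1$, so that
\[
R(z_n)\big(f(z_n)-z_n\big)^2=\big(q(w)-S\psi(w+n)\big)\,h_n(1)^2\to q(w).
\]
Since $z_n\to0$, this shows that $q(w)$ is the value at $0$ of the meromorphic function $R(z)(f(z)-z)^2$. So $q(w)$ does not depend on~$w$.

Next we continue the Fatou coordinate $\alpha=\psi^{-1}\colon\psi(H)\to H$ around a circle. Let $v=1/\alpha'$. Then $\psi'=v\circ\psi$ and $\psi''/\psi'=v'\circ\psi$, so
\[
q\circ\alpha=Rv^2+vv''-\tfrac12(v')^2.
\]
The left side is constant. Differentiating and dividing by $v$, we obtain
\begin{equation}\label{linear}
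v'''+2Rv'+R'v=0.
\end{equation}
This equation is linear, with coefficients holomorphic in $D$, so $v$ can be continued analytically along every path in~$D$. Let $\Lambda=\{\zeta\colon\re\zeta<\log\rho\}$, and let $B\subseteq\Lambda$ be an open disk with $\exp(B)\subseteq\psi(H)$. As $\Lambda$ is simply connected, $v(e^\zeta)$ extends from $B$ to a holomorphic function $V\not\equiv0$ on~$\Lambda$.

Since $V$ has at most countably many zeros, there is some $\zeta_0\in B$ such that $V$ has no zero on the segment $I=[\zeta_0,\zeta_0+2\pi i]$. Let $\Omega\supseteq I$ be an open rectangle whose closure lies in $\Lambda$ and contains no zero of~$V$. The function
\[
A(\zeta)=\alpha(e^{\zeta_0})+\int_{\zeta_0}^{\zeta}\frac{e^t}{V(t)}\,dt
\]
is holomorphic and bounded in $\Omega$, and equals $\alpha(e^\zeta)$ near~$\zeta_0$.

For all large $n$ we thus have $A(\Omega)+n\subseteq H$, and then
\begin{equation}\label{iterate}
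f^n(e^\zeta)=\psi\big(A(\zeta)+n\big)\qquad\text{for $\zeta\in\Omega$.}
\end{equation}
Indeed, this holds near $\zeta_0$ by the functional equation of $\psi$, and since $f$ is entire, both sides are holomorphic in~$\Omega$. By Theorem~\ref{fatou}, the right side tends to $0$ uniformly on~$I$. So $f^n\to0$ uniformly on the circle $\exp(I)$, which is centered at $0$, and Cauchy's estimate yields $(f^n)'(0)\to0$. But $(f^n)'(0)=1$ for all $n$, a contradiction. \qed

\medskip

The last step is a form of the classical principle that a Fatou coordinate cannot be continued beyond its parabolic basin. Analytic continuation is also the tool in the proof of \cite[Theorem~2]{AB}, where the idea is credited to Lewin. There the coefficients of the differential equation are continued by means of inverse branches of the iterates, which requires control of the singular values of~$f$. Only forward iterates occur in \eqref{iterate}, so no such hypothesis is needed.

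\begin{rem}
Theorems~\ref{main} and~\ref{ana} also hold for rational functions $f$ of the form~\eqref{f} and of degree at least~$2$. Indeed, we used that $f$ is entire only from \eqref{iterate} on. Given $\zeta_1\in\Lambda$ with $V(\zeta_1)\neq0$, take for $\Omega$ a thin simply connected neighborhood of a simple polygonal arc in $\Lambda$ from $\zeta_0$ to $\zeta_1$ which avoids the zeros of~$V$. Then \eqref{iterate} holds as an identity of meromorphic functions, so $f^n\to0$ uniformly near~$e^{\zeta_1}$. Hence the Julia set of $f$ has at most countably many points in~$D$. This is impossible, because the Julia set is perfect and contains the parabolic fixed point~$0$; see \cite[Section~4]{Milnor}.
\end{rem}

\end{document}
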